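# A zero–infinity law for embedded eigenvalues of the planar Neumann–Poincaré operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Shipman constructed mirror-symmetric curves with a small corner whose Neumann–Poincaré operator has at least any prescribed finite number of eigenvalues in its essential spectrum. They asked whether there can be infinitely many, whether that is typical, and whether symmetry is necessary. We answer these questions. The number of symmetry-protected eigenvalues is always zero or infinite, and it is zero exactly when the Schwarz reflection in one half of the curve extends univalently. In particular, every Li–Shipman curve has infinitely many embedded eigenvalues, whatever the size and angle of its corner. We also construct curves with no symmetry and infinitely many embedded eigenvalues near any smooth Jordan curve, and curves with no symmetry, a single corner, and arbitrarily many embedded eigenvalues.

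## 1. Introduction

Let $\Gamma\subset\mathbb C$ be a Lipschitz Jordan curve with outward normal $\nu$. Let $\Omega_{\rm in}$ and $\Omega_{\rm ex}$ be the components of its complement in the Riemann sphere $\hat{\mathbb C}$. The adjoint Neumann–Poincaré operator and the single layer potential are

$$K^*f(x)=\frac1{2\pi}\int_\Gamma\frac{(x-y)\cdot\nu_x}{|x-y|^2}f(y)\,ds(y),\qquad Sf(x)=-\frac1{2\pi}\int_\Gamma\log|x-y|\,f(y)\,ds(y).$$

We write $K$ for the restriction of $K^*$ to the mean-zero space $H_0^{-1/2}(\Gamma)$. This removes only the simple eigenvalue $1/2$. The operator $K$ is self-adjoint for the inner product $\langle f,g\rangle=\int_\Gamma Sf\,\bar g\,ds$.

If $\Gamma$ is piecewise $C^2$ with interior angles $\alpha_j\in(0,2\pi)$, Perfekt and Putinar [14] proved that

$$\sigma_{\rm ess}(K)=[-b,b],\qquad b=\tfrac12\max_j|1-\alpha_j/\pi|. \tag{1}$$

We call an eigenvalue *embedded* if it lies in $(-b,b)$.

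### Previous results

Embedded eigenvalues were observed numerically by Helsing, Kang and Lim [5]. Li and Shipman [10] proved that they exist. Given $n$ and a mirror-symmetric $C^{2,\beta}$ curve other than a circle, they obtain $n$ pairs of embedded eigenvalues by inserting a sufficiently small corner of suitable angle. In Section 5 of their paper they ask:

* **Question 1.** Can there be infinitely many embedded eigenvalues, and is this typical? For a symmetric curve with an outward corner, is the positive part of the odd component of $K$ compact and of infinite rank?
* **Question 3.** Can there be embedded eigenvalues without reflectional symmetry?

Perfekt [12] proved that for a piecewise $C^3$ curve with one corner, the absolutely continuous spectrum is $[-b,b]$ and eigenvalues can accumulate only at $0$ and $\pm b$. Li, Perfekt and Shipman [9] obtained infinitely many embedded eigenvalues for a surface of revolution in $\mathbb R^3$. Their proof uses the infinitely many Fourier components of the rotation group, which are not available for a plane curve with corners. To my knowledge, both planar questions have remained open.

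### New results

Call $\Gamma$ *symmetric* if it is invariant under $z\mapsto\bar z$. Then $K=K_e\oplus K_o$ splits into even and odd parts, and $\Gamma$ meets $\mathbb R$ in exactly two points. With $\mathbb H$ the open upper half-plane, put

$$\gamma=\Gamma\cap\mathbb H,\qquad D_{\rm in}=\Omega_{\rm in}\cap\mathbb H,\qquad D_{\rm ex}=\Omega_{\rm ex}\cap\mathbb H .$$

Both $D_{\rm in}$ and $D_{\rm ex}$ are Jordan domains in $\hat{\mathbb C}$. The indices $1,2$ will stand for "in" and "ex" in either order.

A *univalent reflection from $D_1$ to $D_2$* is an injective antiholomorphic map $\rho:D_1\to D_2$ such that $\rho(z)\to\zeta$ whenever $z\to\zeta\in\gamma$. It need not be onto. For a self-adjoint operator $A$, let $n_+(A)$ and $n_-(A)$ be the dimensions of its spectral subspaces for $(0,\infty)$ and $(-\infty,0)$.

**Theorem 1 (zero–infinity law).** *For every symmetric Lipschitz Jordan curve,*

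$$n_+(K_o)=n_-(K_e)=\begin{cases}0&\text{if there is a univalent reflection from }D_{\rm in}\text{ to }D_{\rm ex},\\ \infty&\text{otherwise.}\end{cases}$$

*The same holds for $n_-(K_o)=n_+(K_e)$, with $D_{\rm in}$ and $D_{\rm ex}$ interchanged.*

Call a symmetric curve *admissible* if the closure $\bar\gamma$ is a $C^1$, piecewise $C^2$ arc and the two interior angles on the axis satisfy one of the following:

* both lie in $(0,\pi]$ and are not both $\pi$ (the *outward* case; put $s=1$ and $D_1=D_{\rm in}$);
* both lie in $[\pi,2\pi)$ and are not both $\pi$ (the *inward* case; put $s=-1$ and $D_1=D_{\rm ex}$).

Every symmetric piecewise $C^2$ curve with exactly one corner is admissible. The *protected* eigenvalues are the eigenvalues $\lambda$ of $K_o$ with $s\lambda>0$ and those of $K_e$ with $s\lambda<0$. The embedded eigenvalues of [10] are of this kind.

**Theorem 2.** *Let $\Gamma$ be admissible. Then the positive part of $sK_o$ is compact, and exactly one of the following holds.*

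* **(A)** *There is a univalent reflection from $D_1$ to $D_2$. Then $\gamma$ is real analytic and there are no protected eigenvalues.*
* **(B)** *There is no such reflection. Then the protected eigenvalues form two infinite sequences $\pm\lambda_j$ with $\lambda_j\downarrow0$, and all but finitely many of them are embedded.*

*Case (B) is open and dense in the following sense. It persists, among admissible curves, under symmetric bi-Lipschitz maps of the plane with constant close to $1$. It can be reached from any admissible curve by an arbitrarily $C^\infty$-small perturbation.*

**Corollary.** *Let $\Gamma$ be symmetric and piecewise $C^2$ with exactly one corner. Suppose that $\gamma$ is not real analytic, or that it contains a line segment or a circular arc. Then $K$ has infinitely many embedded eigenvalues.*

The corners in [10] are made of circular arcs, so the Corollary applies to every curve in the main theorem of [10]. It needs no condition on the size or angle of the corner, or on the spectrum of the unperturbed curve. It also applies to the boundary of the convex hull of a disk and an exterior point. Finally, it shows that the accumulation at $0$ permitted by [12] does occur.

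We next remove the symmetry. The spectrum is Möbius invariant, so Euclidean symmetry can be destroyed trivially. We therefore call a set *asymmetric* only if no Möbius or anti-Möbius map other than the identity preserves it.

**Theorem 3.** *Let $\Gamma_0$ be any $C^k$ Jordan curve, where $2\le k<\infty$. Let $\alpha\in(0,2\pi)\setminus\{\pi\}$ and $\varepsilon>0$. There is an asymmetric piecewise $C^\infty$ Jordan curve $\Gamma$, with finitely many corners, all of angle $\alpha$, that has infinitely many embedded eigenvalues. It is obtained from a curve $\varepsilon$-close to $\Gamma_0$ in $C^k$ by replacing finitely many arcs. The removed and inserted arcs have total length less than $\varepsilon$.*

**Theorem 4.** *Let $\Gamma$ be symmetric and $C^\infty$ except for one corner, near which it consists of two line segments. Let $\lambda_1,\dots,\lambda_n$ be any of the infinitely many embedded protected eigenvalues of $K_o$. There are arbitrarily $C^\infty$-small perturbations of $\Gamma$, supported away from the corner, that are asymmetric and have embedded eigenvalues arbitrarily close to each of $\pm\lambda_1,\dots,\pm\lambda_n$.*

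Thus Theorem 2 answers Question 1, and Theorems 3 and 4 answer Question 3. We do not exclude unprotected embedded eigenvalues in case (A). We also do not decide whether an asymmetric curve with exactly one corner can have infinitely many.

**Related ideas.** Comparing energies by reflection goes back to Ahlfors [1], and Lemma 8 follows the T-coercivity method of Bonnet-Ben Dhia, Chesnel and Ciarlet [3]. Theorem 1 is related to the theorems of FitzGerald [4] and Horn [6], which follow Loewner in deducing univalent continuation from positivity of a kernel. The main point here is that positivity on a subspace of *finite codimension* already suffices. Theorem 3 pulls eigenfunctions back by a polynomial. Ji and Kang [7] proved the corresponding spectral inclusion for $z^m$, and Ammari and Colbrook [2] used polynomial coverings to construct isospectral curves.

## 2. Preliminaries

Let $X$ be the space of $u\in H^1(\hat{\mathbb C})$, modulo constants, that are harmonic off $\Gamma$. Put

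$$E_j(u,v)=\int_{\Omega_j}\nabla u\cdot\nabla\bar v,\qquad E_j(u)=E_j(u,u),\qquad E=E_{\rm in}+E_{\rm ex}.$$

We use the standard variational description of $K$; see [8, 13]. The trace identifies $X$ with $H^{1/2}(\Gamma)/\mathbb C$, and each $E_j$ gives an equivalent norm. The map $S:H_0^{-1/2}(\Gamma)\to(X,E)$ is unitary and preserves parity. Under this identification,

$$E(Ku,v)=\tfrac12\big(E_{\rm ex}(u,v)-E_{\rm in}(u,v)\big). \tag{2}$$

For $u\in X$, the number $E_j(u,v)$ depends only on the trace of $v$. Hence $Ku=\lambda u$ if and only if

$$(\lambda+\tfrac12)E_{\rm in}(u,v)+(\lambda-\tfrac12)E_{\rm ex}(u,v)=0\qquad\text{for all }v\in H^1(\hat{\mathbb C}). \tag{3}$$

We also use two classical boundary facts.

* **(R)** A harmonic function that is $H^1$ near an open Lipschitz boundary arc, and has continuous trace there, is continuous up to that arc.
* **(U)** A meromorphic function in a Jordan domain that tends to $0$ at every point of an open boundary arc vanishes identically. (Map to the disk and reflect.)

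The next lemma is a form of the known symmetry of the planar spectrum; compare [5, 10].

**Lemma 5.** *The operators $K$ and $-K$ are unitarily equivalent. If $\Gamma$ is symmetric, so are $K_e$ and $-K_o$.*

*Proof.* Write $\nabla^\perp u=(-u_y,u_x)$. Let $J_ju$ be the element of $X$ whose gradient in the simply connected domain $\Omega_j$ is $\nabla^\perp u$. Then $J_j$ is bounded and $J_j^2=-I$. In the symmetric case $J_j$ interchanges the parities.

Define $A$ by $E_{\rm ex}(u,v)=E_{\rm in}(Au,v)$. The identity $\int_{\mathbb C}\nabla^\perp u\cdot\nabla\bar v=0$ gives $J_{\rm in}+AJ_{\rm ex}=0$. Hence $A=J_{\rm in}J_{\rm ex}$ and $J_{\rm in}^{-1}AJ_{\rm in}=A^{-1}$. By (2), $K=\frac12(A+I)^{-1}(A-I)$, so $J_{\rm in}^{-1}KJ_{\rm in}=-K$. Similar self-adjoint operators are unitarily equivalent. ∎

**Lemma 6.** *Let $Q\subset\mathbb C$ be compact, and let $\Delta$ be a closed disk in the unbounded component of $\mathbb C\setminus Q$. Every subspace $\mathcal P\subset\mathbb C[t]$ of finite codimension contains a polynomial $p$ with*

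$$\int_\Delta|p'|^2\,dA>\int_Q|p'|^2\,dA .$$

*Proof.* We may add to $Q$ the bounded components of its complement. Then $Q\cup\Delta$ has connected complement. Take $m>\operatorname{codim}\mathcal P$ and polynomials $e_1,\dots,e_m$ orthonormal in $L^2(\Delta)$. By Runge's theorem there are polynomials $p_j$ with $p_j'$ uniformly close to $e_j$ on $\Delta$ and to $0$ on $Q$. If the approximation is good enough, every nontrivial linear combination of the $p_j$ satisfies the inequality. One such combination lies in $\mathcal P$. ∎

## 3. Proof of Theorem 1

By (2), Lemma 5 and the spectral theorem, it suffices to prove the following for both orders of the indices.

**Proposition 7.**

1. *If there is a univalent reflection from $D_1$ to $D_2$, then $E_1(u)\le E_2(u)$ for all even $u\in X$.*
2. *If $E_2(u)\le E_1(u)$ on a closed subspace of finite codimension in the odd part of $X$, then there is a univalent reflection from $D_1$ to $D_2$.*

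*Proof of part 1.* By density we may assume that $u$ has Lipschitz trace, and hence is continuous. On $D_1$, the function $u\circ\rho$ is bounded and has the same boundary values on $\gamma$ as $u$. Its Dirichlet integral is

$$\int_{\rho(D_1)}|\nabla u|^2\le\tfrac12E_2(u).$$

Its even extension therefore lies in $H^1(\Omega_1)$, has the trace of $u$, and has energy at most $E_2(u)$. The Dirichlet principle gives $E_1(u)\le E_2(u)$.

*Proof of part 2.* We first transfer analytic functions from $D_2$ to $D_1$ without increasing their energy. We then show that this transfer is composition with an injective map.

**Step 1: rewriting the hypothesis.** Let $W$ be the completion of $C_c^\infty(\mathbb H;\mathbb C)$ in the Dirichlet norm. Let $W_h$ be the orthogonal complement in $W$ of $C_c^\infty(D_1\cup D_2)$. It consists of the elements that are harmonic in $D_1\cup D_2$. Odd extension identifies $W_h$ with the odd part of $X$.

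For $U\in W$, integration by parts gives $\int_{\mathbb H}|\partial U|^2=\int_{\mathbb H}|\bar\partial U|^2$. Also $|\nabla U|^2=2|\partial U|^2+2|\bar\partial U|^2$. Together these give

$$\int_{D_1}|\nabla U|^2-\int_{D_2}|\nabla U|^2=4\int_{D_1}|\bar\partial U|^2-4\int_{D_2}|\partial U|^2. \tag{4}$$

Let $\mathcal A$ be the Hilbert space of holomorphic $L^2$ functions on $D_2$, and $\mathcal B$ that of antiholomorphic $L^2$ functions on $D_1$. For $U\in W_h$ put

$$AU=\partial U|_{D_2}\in\mathcal A,\qquad BU=\bar\partial U|_{D_1}\in\mathcal B .$$

By (4), the hypothesis says that $\|AU\|\le\|BU\|$ on a subspace $W_0\subset W_h$ of finite codimension. The rule $BU\mapsto AU$, for $U\in W_0$, thus extends to a linear contraction $C:\mathcal B\to\mathcal A$. Since $A-CB$ vanishes on $W_0$, the space $Z=(A-CB)W_h$ is finite-dimensional.

**Step 2: transferring polynomials.** Fix an anticonformal bijection $w$ from $D_2$ onto the unit disk $\mathbb D$. It extends to a homeomorphism of the closures. For a polynomial $p$, put $g_p=\overline{\bar\partial(p\circ w)}\in\mathcal A$. Then $\|g_p\|^2=\int_{\mathbb D}|p'|^2$. The set

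$$\mathcal P=\{p\in\mathbb C[t]:g_p\perp Z\}$$

is a complex subspace of finite codimension.

Let $p\in\mathcal P$ and $f=\overline{C^*g_p}$. The function $f$ is holomorphic in $D_1$, and $\|f\|\le\|g_p\|$. For $U\in W_h$ we have $(AU,g_p)_{\mathcal A}=(BU,C^*g_p)_{\mathcal B}$, that is,

$$\int_{D_2}\partial U\;\bar\partial(p\circ w)=\int_{D_1}\bar\partial U\;f. \tag{5}$$

Both sides of (5) vanish for $U\in C_c^\infty(D_1\cup D_2)$, and both are continuous on $W$. So (5) holds for all $U\in W$. It says that the $L^2$ form

$$\mathbf 1_{D_1}f\,dz+\mathbf 1_{D_2}\bar\partial(p\circ w)\,d\bar z$$

is closed in $\mathbb H$ in the sense of distributions. The form therefore equals $dV$ for some $V\in H^1_{\rm loc}(\mathbb H)$. After adding a constant, $V=p\circ w$ on $D_2$.

The function $F_p=V|_{D_1}$ is holomorphic and has trace $p\circ w$ on $\gamma$. By (R) it is continuous up to $\gamma$. Thus, for every $p\in\mathcal P$,

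$$F_p=p\circ w\ \text{ on }\gamma,\qquad \int_{D_1}|F_p'|^2\le\int_{\mathbb D}|p'|^2. \tag{6}$$

**Step 3: the transfer is a composition.** Since $\mathcal P$ has finite codimension, there is a polynomial $q\neq0$ such that $q(t)$ and $tq(t)$ both lie in $\mathcal P$. Let $\gamma'$ be $\gamma$ with the finitely many zeros of $q\circ w$ removed. By (6), $F_q\not\equiv0$, and

$$\phi=F_{tq}/F_q$$

is meromorphic in $D_1$ with continuous boundary values $w$ on $\gamma'$. In particular $\phi$ is not constant.

By (U), $F_p=p\circ\phi$ for every $p\in\mathcal P$. Taking the nonconstant polynomial $p=tq$ shows that $\phi$ has no poles. Let $N(t)$ be the number of preimages of $t$ under $\phi$. By the change of variables formula, (6) becomes

$$\int_{\mathbb C}|p'|^2N\,dA\le\int_{\mathbb D}|p'|^2\,dA\qquad(p\in\mathcal P). \tag{7}$$

**Step 4: $\phi$ maps into $\mathbb D$.** Otherwise the open set $\phi(D_1)$ contains a closed disk $\Delta$ disjoint from $\overline{\mathbb D}$. Then (7) contradicts Lemma 6 with $Q=\overline{\mathbb D}$.

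**Step 5: $\phi$ is injective.** Suppose not. Since $\phi$ is open, $N\ge2$ on some closed disk $\Delta\subset\phi(D_1)$. Let $O=\mathbb D\setminus\phi(D_1)$. On $\mathbb D$ we have $N-1\ge\mathbf 1_\Delta-\mathbf 1_O$, so (7) gives

$$\int_\Delta|p'|^2\le\int_O|p'|^2\qquad(p\in\mathcal P). \tag{8}$$

We claim that $\Delta$ lies in the unbounded component of $\mathbb C\setminus\overline O$. Let $\psi:\mathbb D\to D_1$ be a Riemann map. The map $\phi\circ\psi:\mathbb D\to\mathbb D$ has continuous unimodular boundary values on an arc. It extends across this arc by Schwarz reflection. The extension is an open map, and it sends points outside $\mathbb D$ to points outside $\mathbb D$. Hence there is an open disk $\Delta_0$, centred on $\partial\mathbb D$, with $\Delta_0\cap\mathbb D\subset\phi(D_1)$. The set

$$\phi(D_1)\cup\Delta_0\cup\{|t|>1\}$$

is open, connected and unbounded, and it contains $\Delta$. It is disjoint from $O$, and therefore from $\overline O$. This proves the claim. Now (8) contradicts Lemma 6 with $Q=\overline O$.

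**Step 6: the remaining boundary points.** Let $\zeta\in\gamma\setminus\gamma'$. Then $q(\phi(z))=F_q(z)\to0$ as $z\to\zeta$. So on a small connected one-sided neighbourhood of $\zeta$, the map $\phi$ stays close to a single zero $t_0$ of $q$, and $\phi(z)\to t_0$. The boundary values at nearby points of $\gamma'$ show that $t_0=w(\zeta)$.

Thus $\phi$ has boundary values $w$ on all of $\gamma$, and $\rho=w^{-1}\circ\phi$ is a univalent reflection from $D_1$ to $D_2$. ∎

## 4. Proof of Theorem 2 and the Corollary

**Lemma 8.** *If $\Gamma$ is admissible, then $\sigma_{\rm ess}(sK_e)\subset[0,\infty)$.*

*Proof.* By (2), $E(sKu,u)=\frac12(E_2(u)-E_1(u))$. By Weyl's criterion it suffices to prove

$$\limsup_{n\to\infty}\big(E_1(u_n)-E_2(u_n)\big)\le0 \tag{9}$$

for even unit vectors $u_n\rightharpoonup0$ in $X$. Choose representatives with mean zero on the sphere. By Rellich's theorem $u_n\to0$ in $L^2_{\rm loc}$. By harmonicity, $\nabla u_n\to0$ locally uniformly off $\Gamma$.

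Fix $\varepsilon>0$. Near each $\zeta\in\bar\gamma$, choose Cartesian coordinates centred at $\zeta$ in which $\bar\gamma$ lies on a $C^1$ graph $y=g(x)$ with $g(0)=g'(0)=0$. At an endpoint that is a corner, prolong the arc to obtain this graph. At an endpoint that is not a corner, use the graph of $\Gamma$ itself, so that $g$ is even. The map

$$r(x,y)=(x,\,2g(x)-y)$$

is an area-preserving $C^1$ involution of $\mathcal U=\{|x|<\delta,\ |y-g(x)|<\delta\}$. For small $\delta$ it fixes $\bar\gamma\cap\mathcal U$ and satisfies $\|Dr\|^2\le1+\varepsilon$.

For small $\delta$ it also maps $D_1\cap\mathcal U$ into $D_2$. This is clear away from corners. At a corner, $D_1$ has opening $\theta<\pi/2$. Its image is a curvilinear sector of opening $\theta$ on the other side of $\gamma$, where $D_2$ has opening $\pi-\theta>\theta$.

Cover $\bar\gamma$ by finitely many such sets $\mathcal U_k$, with involutions $r_k$. Choose $\chi_k\in C_c^\infty(\mathcal U_k)$ with $\chi_k\ge0$, $\sum\chi_k\le1$, and $\sum\chi_k=1$ on $\bar\gamma$. On $D_1$ put $v_n=\sum_k\chi_k\cdot(u_n\circ r_k)$. This function has the same trace on $\gamma$ as $u_n$. The terms of $\nabla v_n$ containing $\nabla\chi_k$ tend to $0$ in $L^2$. By convexity and a change of variables,

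$$\int_{D_1}|\nabla v_n|^2\le\sum_k\int_{D_1}\chi_k|\nabla(u_n\circ r_k)|^2+o(1)\le(1+\varepsilon)\int_{D_2}h\,|\nabla u_n|^2+o(1),$$

where $h=\sum_k\chi_k\circ r_k$. The function $h$ is continuous, compactly supported, and equal to $1$ on $\bar\gamma$. So $\{h\ge1+\varepsilon\}\cap\overline{D_2}$ is a compact set disjoint from $\Gamma$, and it contributes $o(1)$ to the last integral. The Dirichlet principle, applied to the even extension of $v_n$, gives

$$E_1(u_n)\le(1+\varepsilon)^2E_2(u_n)+o(1).$$

Since $\varepsilon$ is arbitrary, (9) follows. ∎

*Proof of Theorem 2.* By Lemmas 5 and 8, $sK_o$ has no essential spectrum in $(0,\infty)$. Its positive part is therefore compact. By Theorem 1, this part is zero in case (A) and has infinite rank in case (B). In case (B) we obtain infinitely many distinct eigenvalues $\lambda_j\downarrow0$ of $sK_o$. Lemma 5 gives the corresponding statements for $K_e$. Since $b>0$ in (1), all but finitely many of the $\pm\lambda_j$ are embedded.

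In case (A), let $\psi:\mathbb H\to D_1$ be a conformal map taking $(-1,1)$ onto $\gamma$. Put $\psi(t)=\rho(\psi(\bar t))$ for $\operatorname{Im}t<0$. By Morera's theorem the extended map is holomorphic across $(-1,1)$. It is injective, so $\gamma$ is a regular real analytic arc.

Density follows, because an arbitrarily $C^\infty$-small symmetric pair of compactly supported bumps destroys analyticity.

For openness, note that by Theorem 1, (B) holds exactly when $E_1(u)>E_2(u)$ for *some* even $u$. Each $E_j(u)$ is the least Dirichlet integral among functions with a given trace. Transporting the trace by a symmetric bi-Lipschitz map changes these minima by factors that tend to $1$ with the bi-Lipschitz constant. The strict inequality therefore persists, as does the outward or inward type. ∎

*Proof of the Corollary.* Suppose (A) holds, so that $\gamma$ is analytic. If $\gamma$ contains a segment, it lies on a line. This is impossible, since both its endpoints are real. If $\gamma$ contains a circular arc, it lies on a circle. Then the two angles of $\Gamma$ on the axis are equal, whereas $\Gamma$ has exactly one corner. So (B) holds. ∎

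**Example 1: case (A) occurs with one corner.** The loop $\{|z^2-1|=1,\ \operatorname{Re}z\ge0\}$ has one corner, of angle $\pi/2$. The map

$$\rho(z)=\big(1+(\bar z^2-1)^{-1}\big)^{1/2}$$

is inversion in the circle $|t-1|=1$, written in the variable $t=z^2$. It is a univalent reflection from $D_{\rm in}$ to $D_{\rm ex}$, so $K_o\le0$. The infinite-rank statement in Question 1 therefore has exceptions, and Theorem 2 identifies all of them.

**Example 2: a sharp transition.** Consider the parabolic lens $|y|<c(1-x^2)$. Put $a=1/(2\sqrt c)$ and $y_0=c-1/(4c)$, and write $z=i(y_0+t^2)$ with $\operatorname{Re}t\ge0$. The upper parabola is $\operatorname{Re}t=a$. By (U), any reflection must continue the map $t\mapsto2a-\bar t$.

If $c\le\frac12$, then $y_0\le0$, so $0<\operatorname{Re}t<a$ on $D_{\rm in}$. The reflection is injective, increases $\operatorname{Im}z$, and maps $D_{\rm in}$ into $D_{\rm ex}$. If $c>\frac12$, the focus $iy_0$ lies in $D_{\rm in}$ and is a branch point of the reflection. So the lens has no protected eigenvalues for $c\le\frac12$, and infinitely many embedded ones for $c>\frac12$.

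## 5. Proof of Theorem 3

**Lemma 9.** *For $d\ge5$, asymmetric sets $\{z_1,\dots,z_d\}$ are dense among sets of $d$ distinct points in $\mathbb C$.*

*Proof.* The space of $d$-tuples of distinct points is connected. A symmetry of the set induces a permutation $\sigma$ of the indices.

If the symmetry is anti-Möbius, the cross-ratios satisfy $[z_{\sigma(1)},\dots,z_{\sigma(4)}]=\overline{[z_1,\dots,z_4]}$. This is not an identity in the $z_i$, since a nonconstant holomorphic function is not antiholomorphic.

If it is a Möbius map other than the identity, then $\sigma(i)\ne i$ for some $i$. Choose four indices that include $i$ but not $\sigma(i)$. The cross-ratio of these four points equals that of their images. This is not an identity either, since only the latter depends on $z_{\sigma(i)}$.

So the tuples with a symmetry lie in finitely many proper real analytic subsets, which are nowhere dense. ∎

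**Step 1: a lemniscate near $\Gamma_0$.** This step is a version of Hilbert's lemniscate theorem. After a $C^k$-small change we may assume that $\Gamma_0$ is analytic. Its exterior Riemann map $\Psi$, with $\Psi(\infty)=\infty$, then extends univalently to $|t|>r_0$ for some $r_0<1$. Fix $r_0<r_1<r_2<1$.

Let $P_d$ be the polynomial part at infinity of $(\Psi^{-1})^d$. Cauchy's formula on the curve $\Psi(\{|t|=r_1\})$ gives

$$P_d(\Psi(t))=t^d+e_d(t),\qquad |e_d(t)|+|e_d'(t)|\le Cr_1^d\quad(|t|\ge r_2).$$

For large $d$, all critical points of $P_d$ therefore lie inside $\Psi(\{|t|=r_2\})$. There $|P_d|<\frac12$, by the maximum principle. Moreover, $t(1+t^{-d}e_d(t))^{1/d}\to t$ uniformly on $|t|\ge r_2$. Hence the curves $\{|P_d|=1\}$ converge to $\Gamma_0$ in $C^k$.

Fix a large $d\ge5$. The roots of $P_d-1$ are simple. Moving them slightly by Lemma 9, we obtain a polynomial $P$ of degree $d$ with three properties:

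* its critical values have modulus less than $\frac12$;
* the set $P^{-1}(1)$ is asymmetric;
* the curve $\Gamma_1=\{|P|=1\}$ is $\varepsilon$-close to the given curve in $C^k$.

**Step 2: a model curve.** Let $\chi\in C_c^\infty(-1,1)$ be even, with $0\le\chi\le1$ and $\chi=1$ near $0$. Replace the arc $\{x>0,\ |y|<\delta\}$ of the unit circle by the graph

$$x=\big(1-\chi(y/\delta)\big)\sqrt{1-y^2}+\chi(y/\delta)\big(1-|y|\cot(\alpha/2)\big).$$

For small $\delta$ this gives a symmetric Jordan curve $\Sigma$ surrounding $\{|z|\le\frac12\}$. It has one corner, at $1$, with angle $\alpha$ and straight sides. By the Corollary, $\Sigma$ has infinitely many embedded eigenvalues.

**Step 3: pulling back.** Put $\Gamma=P^{-1}(\Sigma)$. Over $\{|z|>\frac12\}$, the map $P$ is an unbranched covering. The covering space is connected, since each component of $\{|P|>\frac12\}$ is unbounded. The covering is therefore conformally equivalent to $t\mapsto t^d$. It follows that $\Gamma$ is a Jordan curve, whose interior and exterior are the preimages of those of $\Sigma$.

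The corners of $\Gamma$ are the points of $P^{-1}(1)$, and all have angle $\alpha$. Any symmetry of $\Gamma$ preserves this set, so $\Gamma$ is asymmetric. The curves $\Gamma$ and $\Gamma_1$ differ in arcs of total length $O(\delta)$, which is less than $\varepsilon$ for small $\delta$.

Let $u$ be an eigenfunction for $\Sigma$ with eigenvalue $\lambda$. Then $u\circ P$ is nonconstant, lies in $H^1(\hat{\mathbb C})$, and is harmonic off $\Gamma$, including at the critical points and at infinity. So it satisfies (3) for test functions supported off $\Gamma$. Near each point of $\Gamma$ the map $P$ is conformal. By conformal invariance of the Dirichlet form, (3) also holds for test functions supported near that point. A partition of unity gives (3) for all test functions.

Thus every eigenvalue for $\Sigma$ is an eigenvalue for $\Gamma$. By (1), the two curves have the same essential spectrum. ∎

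## 6. Proof of Theorem 4

We use a Lyapunov–Schmidt reduction. For antisymmetric perturbations of the curve, the obstruction to keeping an eigenvalue is a finite-dimensional *odd* map. The Borsuk–Ulam theorem then supplies a zero. In this section all function spaces are real.

We need one further known result (Mitrea [11]; see also [12]). For a curve as in Theorem 4, with angle $\alpha$, the operator $K^*-\lambda$ is Fredholm on $L^2(\Gamma)$ whenever $\lambda$ lies outside

$$\{0\}\cup\Big\{\pm\frac{\sin((\pi-\alpha)z)}{2\sin\pi z}:\operatorname{Re}z=\tfrac12\Big\}.$$

The real points of this set are $0$ and $\pm\frac12\sin(|\pi-\alpha|/2)$. Since $\frac12\sin(|\pi-\alpha|/2)\ge b$, it follows that

$$K^*-\lambda\ \text{ is Fredholm on }L^2(\Gamma)\text{ for real }\lambda\text{ with }0<|\lambda|<b. \tag{10}$$

**Step 1: the perturbations.** Let $h_0,\dots,h_m$ be linearly independent smooth odd functions on $\Gamma$, supported away from the axis. The integer $m$ will be chosen in Step 4. For small $p\in\mathbb R^{m+1}$, put

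$$\Theta_p(x)=x+\sum_ip_ih_i(x)\nu_x,\qquad\Gamma_p=\Theta_p(\Gamma).$$

The mirror image of $\Gamma_p$ is $\Gamma_{-p}$.

Identify densities on $\Gamma$ and $\Gamma_p$ by pushing forward the measure $f\,ds$. We obtain an operator $K_p$ on $H_0^{-1/2}(\Gamma)$ that is self-adjoint for the transported inner product $\langle\cdot,\cdot\rangle_p$. In complex notation, put

$$H_p(x,y)=\frac{\Theta_p(x)-\Theta_p(y)}{x-y}=1+\sum_ip_i\,\frac{h_i(x)\nu_x-h_i(y)\nu_y}{x-y}.$$

The kernels of $K_p-K$ and of $\langle\cdot,\cdot\rangle_p-\langle\cdot,\cdot\rangle$ are, respectively,

$$\frac1{2\pi}\,\partial_{s(x)}\arg H_p(x,y)\qquad\text{and}\qquad-\frac1{2\pi}\log|H_p(x,y)|.$$

Parametrize $\Gamma$ counterclockwise by arclength in $[0,\ell]$, starting at the corner. We have $H_p=1$ when both points are near the corner. Hence $H_p$ is $C^\infty$ on $[0,\ell]^2$ and continuous on $\Gamma\times\Gamma$. The first kernel is thus Lipschitz in $y\in\Gamma$, uniformly in $x$, and the second lies in $H^1(\Gamma)\otimes H^1(\Gamma)$. Both depend continuously on $p$ in these norms. Consequently

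* $K_p-K:H_0^{-1/2}\to L^2$ is bounded and norm continuous in $p$;
* $\langle\cdot,\cdot\rangle_p$ is norm continuous in $p$ as a form on $H_0^{-1/2}$.

Let $Y=Y_o\oplus Y_e$, where $Y_o$ is the odd part of $H^{-1/2}(\Gamma)$ and $Y_e$ is the space of even mean-zero functions in $L^2(\Gamma)$. Then $Y$ contains all mean-zero $L^2$ functions and is contained in $H_0^{-1/2}$, with continuous inclusions. So $K_p$ is a norm continuous family of bounded operators on $Y$. The reflection $R$ satisfies

$$RK_pR=K_{-p},\qquad\langle Rf,Rg\rangle_{-p}=\langle f,g\rangle_p. \tag{11}$$

**Step 2: reduction.** Fix $\lambda\in\{\lambda_1,\dots,\lambda_n\}$. By Theorem 2 it is an isolated eigenvalue of $K_o$, with a finite-dimensional eigenspace $V\subset Y_o$. On $Y_o$, let $\Pi$ be the orthogonal projection onto $V$, and let $G$ be the reduced resolvent at $\lambda$. On $Y_e$, (10) gives a finite-rank projection $Q$ and a bounded operator $G$ with $(K-\lambda)G=I-Q$. Extend $\Pi$ and $Q$ by zero to the other summand. Then, on $Y$,

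$$(K-\lambda)G=I-\Pi-Q,\qquad G|_V=0,\qquad GR=RG,\qquad QR=Q .$$

For $(p,\mu)$ near $(0,\lambda)$, define

$$T=K_p-K-(\mu-\lambda),\qquad F=(I+GT)^{-1}|_V,\qquad M=\Pi TF,\qquad L=QTF .$$

The map $F:V\to Y$ is injective, and $Fv=v-GTFv$. Applying $K_p-\mu=(K-\lambda)+T$ gives

$$(K_p-\mu)Fv=Mv+Lv\qquad(v\in V). \tag{12}$$

Since $R=-I$ on $V$, (11) gives $F(-p,\mu)=-RF(p,\mu)$. Therefore

$$L(-p,\mu)=-L(p,\mu). \tag{13}$$

**Step 3: choosing $\mu$.** Consider the symmetric bilinear form on $V$ given by

$$B_{p,\mu}(v,v')=\langle(K_p-\mu)Fv,Fv'\rangle_p .$$

By (11) it is even in $p$. Both $B$ and $\partial_\mu B$ are continuous in $(p,\mu)$. At $p=0$ we have $Fv=v$, so $B_{0,\mu}=(\lambda-\mu)\langle\cdot,\cdot\rangle$.

Fix a small closed interval centred at $\lambda$. For small $p$, the form $\partial_\mu B$ is negative definite on this interval. The largest eigenvalue of $B_{p,\mu}$ is then strictly decreasing in $\mu$, and it has opposite signs at the endpoints. Its unique zero $\mu(p)$ is continuous and even in $p$, with $\mu(0)=\lambda$.

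We claim that if $L(p,\mu(p))=0$, then $\mu(p)$ is an eigenvalue of $K_p$. Choose $v\ne0$ in the kernel of $B_{p,\mu(p)}$. By (12), $\langle Mv,Fv'\rangle_p=0$ for all $v'\in V$. For small $p$ the pairing $\langle\cdot,F\cdot\rangle_p$ is nondegenerate on $V\times V$, so $Mv=0$. Now (12) gives $(K_p-\mu(p))Fv=0$, with $0\neq Fv\in H_0^{-1/2}$. This proves the claim.

**Step 4: Borsuk–Ulam.** Carry out Steps 2 and 3 for each $\lambda_j$. The spaces $V_j$ and projections $Q_j$ do not depend on the $h_i$. We may therefore choose $m>\sum_j\dim V_j\cdot\operatorname{rank}Q_j$. By (13), the map

$$p\longmapsto\big(L_j(p,\mu_j(p))\big)_{j=1}^n$$

is continuous and odd, and it takes values in a space of dimension less than $m$. By the Borsuk–Ulam theorem it has a zero on every sufficiently small sphere $|p|=r>0$ in $\mathbb R^{m+1}$.

At such a zero, every $\mu_j(p)$ is an eigenvalue for $\Gamma_p$. So is every $-\mu_j(p)$, by Lemma 5. As $r\to0$ we have $\mu_j(p)\to\lambda_j$. The angle of the corner is unchanged, so these eigenvalues are embedded for small $r$.

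**Step 5: asymmetry.** Place the corner at $0$, and let $\tau$ be a Möbius or anti-Möbius map preserving $\Gamma_p$. It fixes $0$ and permutes the two lines carrying the sides of the corner. It therefore fixes their other intersection point, $\infty$. So $\tau(z)=cz$ or $\tau(z)=c\bar z$, and $|c|=1$ because the diameter of $\Gamma_p$ is preserved.

The map $\tau$ fixes the sum of the two unit vectors along the sides. This sum is real and nonzero, so $c=1$. Finally, $z\mapsto\bar z$ maps $\Gamma_p$ to $\Gamma_{-p}$, which differs from $\Gamma_p$ for small $p\ne0$. Hence $\tau$ is the identity. ∎
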